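\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,esint}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{Prop}[thm]{Proposition}
\newtheorem{Rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ps}{2^{\ast}_{\mu}}
\newcommand{\pd}{2^{\sharp}_{\mu}}
\newcommand{\e}{\varepsilon}

\title{\bf Existence, nonexistence and stability of solutions for a supercritical nonlocal equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the exponents for which the Choquard equation
$$
-\Delta u=\big(|x|^{-\mu}\ast|u|^{p}\big)|u|^{p-2}u,\qquad x\in\R^N,\quad N\ge3,\quad 0<\mu<N,
$$
has positive entire solutions. In contrast with the Lane--Emden equation, there is a second critical exponent $\pd=\frac{2(N-\mu)}{N-\mu-2}$ when $\mu<N-2$. For $p>\pd$ the only solution is zero, with no assumption on sign, symmetry, growth, energy or stability. For $p=\pd$ the same holds for solutions of polynomial growth. Positive solutions exist for all $p$ between the upper critical exponent $\ps=\frac{2N-\mu}{N-2}$ and $\pd$. We also find, for all $N$ and $\mu$, the exact set of exponents that admit a nontrivial solution of finite Morse index.
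\end{abstract}

\section{Introduction}

This paper concerns the entire solutions of the Choquard equation
\begin{equation}\label{eq}
-\Delta u=\big(I_\mu\ast|u|^{p}\big)|u|^{p-2}u,\qquad x\in\R^N,
\end{equation}
where $N\ge3$, $0<\mu<N$, $p>1$ and $I_\mu(x)=|x|^{-\mu}$. The usual normalizing constant of the Riesz potential can be removed by taking a multiple of $u$. By a \emph{solution} we mean a function $u\in C^2(\R^N)$ that satisfies \eqref{eq} and $\int|u|^p(1+|x|)^{-\mu}dx<\infty$. The last condition only says that the convolution is finite.

The local model of \eqref{eq} is the Lane--Emden equation $-\Delta u=|u|^{q-1}u$. It has no positive solution for $1<q<\frac{N+2}{N-2}$ by Gidas and Spruck \cite{GS}. At $q=\frac{N+2}{N-2}$ its positive solutions are the standard bubbles \cite{CGS}, and it has positive radial solutions for \emph{every} larger $q$ \cite{JL}. Farina \cite{Fa} proved that, apart from the critical case, nontrivial solutions of finite Morse index exist exactly from the Joseph--Lundgren exponent on. Fourth order and fractional versions are in \cite{DDWW,DDW}.

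For \eqref{eq} the Sobolev exponent is replaced by
$$
\ps=\frac{2N-\mu}{N-2}.
$$
Du and Yang \cite{DY} and Guo, Hu, Peng and Shuai \cite{GHPS} classified the positive solutions for $p=\ps$ under integrability assumptions. Le \cite{Le} proved, for all $0<\mu<N$, that there is no positive solution if $p<\ps$, and that the positive solutions for $p=\ps$ are the suitably normalized bubbles. Their nondegeneracy was proved in \cite{DY} for $N=3,4$ and $\mu$ near $N$, and in general in \cite{LLTX}. For the subcritical equation with a mass term see \cite{MVS2} and the recent papers \cite{FLZ,XZZ}.

Much less is known for $p>\ps$. For the Newton kernel $\mu=N-2$, Lei \cite{Lei} found the same exponents as for the Lane--Emden equation, including the Joseph--Lundgren exponent. Zhao \cite{Zh} studied solutions of finite Morse index for $2<p\le\ps$. Supersolutions in exterior domains were treated by Moroz and Van Schaftingen \cite{MVS1}, and slightly supercritical problems in bounded domains in \cite{Gao}. To our knowledge, neither the range of existence nor the range of stability has been determined for a general kernel. The local theory suggests that positive solutions exist for all $p\ge\ps$. We show that this is false whenever $\mu<N-2$.

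Throughout the paper
$$
\alpha=N-\mu,\qquad a=\frac\mu2,\qquad \nu=\frac{N-2}2,\qquad \beta=\frac{\alpha+2}{2(p-1)},\qquad \gamma=\nu-\beta .
$$
Equation \eqref{eq} is invariant under $u\mapsto\lambda^\beta u(\lambda\,\cdot)$. We recall a classical consequence of the formula for the Fourier transform of homogeneous functions, see \cite[Chapter IV]{SW}.

\begin{Prop}\label{mellin}
Let $Y_\ell$ be a spherical harmonic of degree $\ell$ and $|\operatorname{Re}z|<a$. Then
$I_\mu\ast\big(|x|^{a-N+z}Y_\ell\big)=K_\ell(z)|x|^{-a+z}Y_\ell$, where
$$
K_\ell(z)=\frac{\pi^{N/2}\Gamma(\frac\alpha2)}{\Gamma(\frac\mu2)}\,
\frac{\Gamma(\frac{a+\ell+z}2)\,\Gamma(\frac{a+\ell-z}2)}{\Gamma(\frac{a+\alpha+\ell+z}2)\,\Gamma(\frac{a+\alpha+\ell-z}2)}
=K_\ell(0)\prod_{j\ge0}\frac{1-z^2/(a+\alpha+\ell+2j)^2}{1-z^2/(a+\ell+2j)^2}.
$$
\end{Prop}

We introduce a second exponent, which is larger than $\ps$:
$$
\pd=\frac{2(N-\mu)}{N-\mu-2}\quad\hbox{if }\mu<N-2,\qquad\qquad \pd=\infty\quad\hbox{if }\mu\ge N-2 .
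$$
We have $p>\ps$ if and only if $\gamma>0$. Since $p\beta-\alpha=a-\gamma$, we have $p<\pd$ if and only if $p\beta>\alpha$, that is, $\gamma<a$. Our main result is the following Liouville theorem.

\begin{thm}\label{T1}
Let $0<\mu<N-2$. If $p>\pd$, the only solution of \eqref{eq} is $u\equiv0$. If $p=\pd$, the only solution with at most polynomial growth is $u\equiv0$.
\end{thm}

The solution may change sign, and for $p>\pd$ nothing is assumed at infinity. The theorem fails for supersolutions: a critical bubble with maximum at most $1$ is a supersolution for every $p>\ps$. The exponent $\pd$ is sharp.

\begin{thm}\label{T2}
Let $0<\mu<N$ and $\ps<p<\pd$. Then \eqref{eq} has a positive radial solution with $u(x)\le C(1+|x|)^{-\beta}$.
\end{thm}

Together with the results of \cite{Le} stated above, this gives:

\begin{cor}\label{C1}
Equation \eqref{eq} has a bounded positive solution if and only if
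$$
\ps\le p<\pd .
$$
For $p\neq\pd$ the same is true without the word ``bounded''.
\end{cor}

For instance, for $N=4$ and $\mu=1$ the range is $\frac72\le p<6$. We do not know whether the growth condition can be dropped at the single exponent $p=\pd$.

We turn to stability. Put $D(g,h)=\iint|x-y|^{-\mu}g(x)h(y)\,dxdy$ and $D(g)=D(g,g)$. The second variation at a solution $u\not\equiv0$ is
$$
Q_u(\varphi)=\int|\nabla\varphi|^2-(p-1)\int\big(I_\mu\ast|u|^p\big)|u|^{p-2}\varphi^2-p\,D\big(|u|^{p-2}u\varphi\big),\qquad\varphi\in C^1_c(\R^N).
$$
For $p<2$ the value $-\infty$ is allowed, with the convention $\infty\cdot0=0$. The solution is \emph{stable} if $Q_u\ge0$. It is \emph{stable outside a compact set} if $Q_u(\varphi)\geq0$ for all $\varphi$ supported outside that set. Its \emph{Morse index} is the supremum of the dimensions of the subspaces on which $Q_u$ is negative definite. For $0\le s<\min\{a,\nu\}$ let
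$$
\Lambda(s)=\Big(1-\frac{s^2}{\nu^2}\Big)\Big(p-1+p\,\frac{K_0(0)}{K_0(s)}\Big).
$$

\begin{thm}\label{T3}
Let $0<\mu<N$, $p>1$ and $p\ne\ps$. The following are equivalent.
\begin{itemize}
\item[(i)] Equation \eqref{eq} has a nontrivial solution that has finite Morse index or is stable outside a compact set.
\item[(ii)] Equation \eqref{eq} has a bounded, positive, radial, stable solution.
\item[(iii)] $\ps<p<\pd$ and $\Lambda(\gamma)\le1$.
\end{itemize}
If $p=\ps$, every solution as in (i) belongs to $D^{1,2}(\R^N)$.
\end{thm}

\begin{Rem}\rm
For $\mu=N-2$, the inequality $\Lambda(\gamma)\le1$ reduces to the Joseph--Lundgren condition $p\beta(N-2-\beta)\le\nu^2$. If $\mu\le4$, which is the range of \cite{DY}, then $\Lambda(\gamma)>\frac{(\alpha+2)(\nu+\gamma)}{2\nu^2}>1$, so nontrivial solutions of finite Morse index occur only for $p=\ps$. If $4+2\sqrt{N-\mu+2}<\mu<N-2$, then $\Lambda(\gamma)<1$ for $p$ slightly below $\pd$. In that case stable solutions exist right up to the exponent at which bounded solutions disappear.
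\end{Rem}

The idea behind Theorem \ref{T1} is as follows. If $I_\mu\ast|u|^p$ were constant, Pacard's monotonicity formula \cite{Pa} would force $\int_{B_R}|u|^p$ to grow at least like $R^{d}$, where $d=N-\frac{2p}{p-2}$. Finiteness of the convolution forces this integral to be $o(R^\mu)$, and $d\ge\mu$ exactly when $p\ge\pd$. There are two difficulties. The variation of the convolution produces a term with no evident sign. Moreover, the convolution may be unbounded, so the mass does not obviously control the energy.

In Section 2 we show that the negative part of the first term comes from a bounded set of frequencies, and deduce an almost monotonicity formula. In Section 3 we handle the second difficulty by a stopping time argument and prove Theorem \ref{T1}. Theorem \ref{T2} is proved in Section 4 and Theorem \ref{T3} in Section 5.

\section{Monotonicity}

Let $u$ be a solution, $f=|u|^p$ and $V=I_\mu\ast f$. Unless stated otherwise, $C$ and $c$ are positive constants depending only on $N,\mu,p$. We fix a radial $\chi\in C_c^\infty(B_2)$ with $0\le\chi\le1$ and $\chi=1$ on $B_1$. Define
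\begin{align*}
m(x,r)&=r^{-\mu}\int_{B_r(x)}f, &
\tau(x,r)&=\int_r^\infty m(x,s)\frac{ds}s,\\
\theta(x,r)&=r^{-\mu}\int_{B_r(x)}\big(|\nabla u|^2+r^{-2}u^2+Vf\big), &
\Psi(x,r)&=\theta(x,r)+r\int_r^\infty m(x,s)^2\frac{ds}{s^2}.
\end{align*}
Since $\mu\tau(x,r)=\int\max\{r,|x-y|\}^{-\mu}f(y)dy$, we have $V(x)=\mu\tau(x,0)$ and $\tau(0,R)\to0$ as $R\to\infty$. The same formula gives, at every $(x,r)$,
\begin{equation}\label{basic}
m\le\mu\tau\le V(x),\qquad \inf_{B_r(x)}V\ge c\tau,\qquad m\tau\le C\theta,\qquad \Psi\le\theta+C\tau^2 .
\end{equation}
If $B_r(x)\subset B_{r'}(x')$ and $F$ is any of $m,\tau,\theta,\Psi$, then
\begin{equation}\label{doub}
F(x,r)\le C(r'/r)^{k}F(x',r'),\qquad k=2\mu+2 .
\end{equation}

Testing \eqref{eq} with $\omega u$, where $\omega\in C_c^2$, gives
\begin{equation}\label{neh}
\int\omega|\nabla u|^2-\frac12\int u^2\Delta\omega=\int\omega Vf .
\end{equation}
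For a vector field $Z$ put
$$
J_g[Z]=\frac\mu2\iint\frac{(Z(x)-Z(y))\cdot(x-y)}{|x-y|^{\mu+2}}\,g(x)g(y)\,dxdy .
$$
Testing \eqref{eq} with $Z\cdot\nabla u$, where $Z\in C^1_c$, gives the Pohozaev identity
\begin{equation}\label{poh}
\int\Big(DZ(\nabla u,\nabla u)-\frac12|\nabla u|^2\operatorname{div}Z+\frac1pVf\operatorname{div}Z\Big)=\frac1pJ_f[Z].
\end{equation}
To justify the nonlocal term, replace $I_\mu$ by $(|x|^2+\e)^{-\mu/2}$ in $\int VZ\cdot\nabla f$, integrate by parts, symmetrize, and let $\e\to0$.

The first lemma is an integrated form of the computation behind the local monotonicity formula of \cite{Pa}.

\begin{lem}\label{L21}
Let $0<\kappa<N-2$, $b=\frac{N-2-\kappa}2$ and $\delta_\kappa=b-\frac{N-\kappa}p$. For $y\in\R^N$ and $R>0$ put
$$
Z(x)=\frac{x-y}{|x-y|^{\kappa}}\,\chi\Big(\frac{x-y}R\Big),\qquad
S_\kappa(y,R)=\int_{B_R(y)}\frac{\big((x-y)\cdot\nabla u+bu\big)^2}{|x-y|^{\kappa+2}}\,dx .
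$$
Then, with constants depending also on $\kappa$,
\begin{equation}\label{wid}
\delta_\kappa\int_{B_R(y)}\frac{Vf}{|x-y|^{\kappa}}\,dx+\kappa S_\kappa(y,R)\le-\frac1pJ_f[Z]+CR^{\mu-\kappa}\theta(y,2R),
\end{equation}
\begin{equation}\label{avg}
\fint_{B_\rho(x)}S_\kappa(y,R)\,dy\ge c\rho^{\mu-\kappa}\theta(x,2\rho)\qquad\hbox{if }R\ge5\rho .
\end{equation}
\end{lem}

\begin{proof}
Take $y=0$, $r=|x|$ and $\omega=r^{-\kappa}\chi(x/R)$. We may use $\omega$ in \eqref{neh} and $Z=x\omega$ in \eqref{poh}. Indeed, replace $r^{-\kappa}$ by $(r^2+\e)^{-\kappa/2}$ and let $\e\to0$. The local integrands are $O(r^{-\kappa-2})$, and the kernel of $J_f$ is dominated by $C\min\{|x|,|x'|\}^{-\kappa}|x-x'|^{-\mu}$.

Write $\approx$ for equality up to $O(R^{\mu-\kappa}\theta(0,2R))$. From \eqref{poh}, \eqref{neh} and $\int\operatorname{div}(x\omega u^2r^{-2})=0$ we get, respectively,
\begin{gather}
\int_{B_R}r^{-\kappa}\Big(b|\nabla u|^2+\kappa u_r^2-\frac{N-\kappa}pVf\Big)\approx-\frac1pJ_f[Z],\notag\\
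\int_{B_R}r^{-\kappa}\Big(|\nabla u|^2+\kappa b\frac{u^2}{r^2}\Big)\approx\int_{B_R}r^{-\kappa}Vf,\label{wneh}\\
\int_{B_R}r^{-\kappa}\Big(u_r^2-b^2\frac{u^2}{r^2}\Big)\approx S_\kappa(0,R).\notag
\end{gather}
Substituting the last two relations in the first proves \eqref{wid}.

For $x'\in B_{4\rho}(x)$, with $u$ and $\nabla u$ evaluated at $x'$,
$$
\fint_{B_\rho(x)}\big((x'-y)\cdot\nabla u+bu\big)^2dy=\big((x'-x)\cdot\nabla u+bu\big)^2+\frac{\rho^2|\nabla u|^2}{N+2}\ge c\big(\rho^2|\nabla u|^2+u^2\big).
$$
So the left side of \eqref{avg} is at least $c\rho^{-\kappa}\int_{B_{4\rho}(x)}(|\nabla u|^2+\rho^{-2}u^2)$. By \eqref{neh}, the last integral also controls $\int_{B_{2\rho}(x)}Vf$.
\end{proof}

We shall use Proposition \ref{mellin} in the following form. Let $g\in C_c^\infty(\R^N\setminus\{0\})$ and $0\le s<a$, and put $h(t,\vartheta)=e^{(N-a-s)t}g(e^t\vartheta)$ on $\R\times\mathbb S^{N-1}$. Let $\hat h_\ell(\xi)$ be the component of degree $\ell$ of the unitary Fourier transform of $h$ in $t$. Then
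\begin{equation}\label{mult}
e^{(a-s)t}(I_\mu\ast g)(e^t\vartheta)\quad\hbox{has the components}\quad K_\ell(s+i\xi)\,\hat h_\ell(\xi).
\end{equation}

The kernel in the next lemma changes sign when $\mu>1$, and is as singular on the diagonal as $I_\mu$. Nevertheless the negative part of the form is controlled by masses alone.

\begin{lem}\label{L22}
Let $Z_0(x)=x|x|^{-\mu}$, and let $g\ge0$ be bounded with compact support. Then
$$
J_g[Z_0]\ge-C\int_0^\infty\Big(s^{-\mu}\int_{B_s}g\Big)^2\frac{ds}s .
$$
\end{lem}

\begin{proof}
By dominated convergence we may assume $g\in C_c^\infty(\R^N\setminus\{0\})$. Then $J_g[Z_0]=-\int gZ_0\cdot\nabla(I_\mu\ast g)$. For $s<a$, \eqref{mult} and Plancherel's theorem give
$$
-\int|x|^{-2s}g\,x\cdot\nabla(I_\mu\ast g)=\sum_\ell\int\operatorname{Re}\big[(a-z)K_\ell(z)\big]\,|\hat h_\ell(\xi)|^2d\xi,\qquad z=s+i\xi .
$$
We have $|\Gamma(w)/\Gamma(w+\frac\alpha2)|\le C(1+|w|^{-1})$ for $\operatorname{Re}w\ge0$. Hence $|(a-z)K_\ell(z)|\le C(1+|\xi|)$, uniformly in $\ell$ and in $0\le s\le a$. Letting $s\uparrow a$, we obtain
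$$
J_g[Z_0]=\sum_\ell\int\xi\operatorname{Im}K_\ell(a+i\xi)\,|\hat h_\ell(\xi)|^2d\xi,\qquad h=e^{\alpha t}g(e^t\vartheta).
$$
The symbol is even in $\xi$ and locally bounded.

Let $\xi>0$ and $\phi(x)=\arg(x+i\xi)$ for $x\ge0$, so that $0\le\phi''(x)\le(x^2+\xi^2)^{-1}$. At $z=a+i\xi$, the $j$-th factor of the product in Proposition \ref{mellin} has argument
$$
\phi(x)-\phi(x+\alpha)-\phi(x+\mu)+\phi(x+\alpha+\mu)=\int_0^\alpha\!\!\int_0^\mu\phi''(x+s+s')\,ds\,ds',\qquad x=\ell+2j .
$$
Therefore
$$
0\le\arg K_\ell(a+i\xi)\le\alpha\mu\sum_{j\ge0}\frac1{(\ell+2j)^2+\xi^2}.
$$
The right side is at most $\pi$ when $\ell+\xi\ge L$, for some $L=L(N,\mu)$. Thus the symbol is nonnegative for $\ell+|\xi|\ge L$.

Put $H(t)=\int_{\mathbb S^{N-1}}h\,d\vartheta$. The finitely many components of $h$ of degree $\ell\le L$ are bounded by $CH(t)$, so
$$
-J_g[Z_0]\le C\sum_{\ell\le L}\int e^{-\xi^2}|\hat h_\ell|^2d\xi\le C\iint e^{-(t-t')^2/4}H(t)H(t')\,dtdt'\le C\sum_{j\in\mathbb Z}\Big(\int_j^{j+1}H\Big)^2 .
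$$
Finally, $\int_j^{j+1}H\le Cs^{-\mu}\int_{B_s}g$ for $e^{j+1}\le s\le e^{j+2}$.
\end{proof}

From now until the end of Section 3 we assume $\mu<N-2$ and $p\ge\pd$, and we put
$$
\delta=\delta_\mu=\frac{\alpha-2}2-\frac\alpha p,\qquad d=N-\frac{2p}{p-2}.
$$
Then $\delta\ge0$ and $\mu\le d<N-2$. Each of the equalities $\delta=0$ and $d=\mu$ holds exactly when $p=\pd$. Note also that $\delta_d=0$.

\begin{Prop}\label{mono}
For all $x\in\R^N$ and $0<\rho\le R$,
\begin{equation}\label{M}
\Psi(x,\rho)+\delta\int_\rho^R\Psi(x,s)\frac{ds}s\le C\Psi(x,R)+C\int_\rho^Rm(x,s)^2\frac{ds}s .
\end{equation}
\end{Prop}

\begin{proof}
Step 1. We claim that for every $y$ and $R$,
\begin{equation}\label{pt}
S_\mu(y,R)+\delta\int_0^R\theta(y,s)\frac{ds}s\le C\Psi(y,2R)+C\int_0^Rm(y,s)^2\frac{ds}s .
\end{equation}
Take $y=0$, let $Z$ be as in Lemma \ref{L21} with $\kappa=\mu$, and put
$$
\mathcal E=\int_0^\infty m(0,s)^2\min\{1,R/s\}\frac{ds}s .
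$$
We split the pairs $(x,x')$ in $J_f[Z]$ into three classes.

The pairs in $B_{R/2}\times B_{R/2}$ contribute at least $-C\mathcal E$, by Lemma \ref{L22} with $g=f1_{B_{R/2}}$.

If both points lie outside $B_{R/4}$, the kernel is bounded by $CR^{-\mu}|x-x'|^{-\mu}$ and vanishes unless one point lies in $B_{2R}$. Such pairs contribute $O(\theta(0,2R))$.

For the remaining pairs we may assume $|x|<R/4$ and $|x'|\ge R/2$. The kernel is then bounded by $C(|x|^{1-\mu}+R^{1-\mu})|x'|^{-\mu-1}$. By the Cauchy--Schwarz inequality, their contribution is bounded by
$$
C\Big(\frac1R\int_0^Rm(0,s)\,ds\Big)\Big(R\int_{R/2}^\infty m(0,s)\frac{ds}{s^2}\Big)\le C\mathcal E .
$$

Thus $-J_f[Z]$ is at most the right side of \eqref{pt}. By Fubini's theorem and \eqref{wneh},
$$
\int_0^R\theta(0,s)\frac{ds}s\le C\int_{B_R}|x|^{-\mu}Vf+C\theta(0,2R).
$$
So \eqref{pt} follows from \eqref{wid}.

Step 2. Let $R\ge5\rho$ and average \eqref{pt} over $y\in B_\rho(x)$. By \eqref{avg} and \eqref{doub}, the left side is at least
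$$
c\,\theta(x,2\rho)+c\,\delta\int_\rho^{R/2}\theta(x,s)\frac{ds}s .
$$
For $s\le\rho$,
$$
\fint_{B_\rho(x)}m(y,s)^2dy\le C\rho^{-N}s^{N-2\mu}\iint_{\substack{x',x''\in B_{2\rho}(x)\\|x'-x''|<2s}}f(x')f(x'')\le C\Big(\frac s\rho\Big)^{\alpha}\theta(x,2\rho).
$$
Hence the radii $s\le\e\rho$ on the right side of \eqref{pt} can be absorbed on the left, for a small fixed $\e$. For $s\ge\e\rho$ we have $m(y,s)\le Cm(x,s+\rho)$. We obtain
$$
\theta(x,2\rho)+\delta\int_\rho^{R/2}\theta(x,s)\frac{ds}s\le C\Psi(x,3R)+C\int_\rho^{2R}m(x,s)^2\frac{ds}s .
$$
Replace $R$ by $R/3$, and use \eqref{doub} for the radii comparable to $R$. This proves \eqref{M} with $\theta$ in place of $\Psi$ on the left. The part $\Psi-\theta$ satisfies \eqref{M} directly by Fubini's theorem.
\end{proof}

\section{Nonexistence}

In this section $u\not\equiv0$. We first bound the energy from above. Note that H\"older's inequality gives
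\begin{equation}\label{hol}
R^{-\mu-2}\int_{B_R}u^2\le CR^{2\delta}m(0,R)^{2/p}.
\end{equation}

\begin{lem}\label{L31}
(i) If $p>\pd$, then $\Psi(0,R)=O(R^\e)$ as $R\to\infty$, for every $\e>0$.

(ii) If $p=\pd$ and $u$ has polynomial growth, then $\liminf_{R\to\infty}\Psi(0,R)=0$.
\end{lem}

\begin{proof}
In this proof the constants may depend on $u$, and $R$ is large. Put $n=1$ in case (i) and $n=\log R$ in case (ii). Let
$$
\phi(s)=R^{-\mu}\int_{B_s}\big(|\nabla u|^2+Vf\big),\qquad A=R^{-\mu-2}\int_{B_{2R}}u^2+\tau(0,R)^2 .
$$

Step 1. Let $R\le s<s'\le2R$, $h=s'-s$ and $q=R/h$. We claim that
\begin{equation}\label{cov}
R^{-\mu}\int_{B_s}Vf\le Cq^{k}\sqrt n\;m(0,2R)\,\big(\phi(s')+A\big)^{1/2}.
\end{equation}
By \eqref{basic} and \eqref{doub}, for all $x\in B_s$,
$$
\Psi(x,h)+\tau(x,h)^2\le H:=Cq^{2k}\big(\phi(s')+A\big).
$$
Put $\lambda=\sqrt{H/n}$. Let $\rho_x$ be the largest $r\in(0,h]$ with $m(x,r)\ge\lambda$, and let $\rho_x=0$ if there is no such $r$. We show that for $0<\rho\le h$ with $\rho\ge\rho_x$,
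\begin{equation}\label{stop}
Y:=\int_\rho^hm(x,r)\frac{dr}r\le C\sqrt{nH},\qquad\int_\rho^hm(x,r)^2\frac{dr}r\le CH .
\end{equation}

In case (i), the inequality $m\tau\le C\theta$ gives $\int_\rho^h\Psi(x,r)\frac{dr}r\ge cY^2$. Since $\delta>0$, \eqref{M} yields $Y^2\le CH+C\lambda Y$. So $Y\le C\sqrt H$, and the second integral is at most $\lambda Y\le CH$.

In case (ii), $m(x,r)\le Cr^\alpha R^L$ for some $L>0$, and $\sqrt H\ge c\tau(0,R)\ge cR^{-\mu}$. So the radii below $R^{-(L+\mu)/\alpha}$ contribute at most $C\sqrt H$ and $CH$ to the two integrals. The other radii fill an interval of logarithmic length at most $Cn$, on which $m\le\lambda$. This proves \eqref{stop}.

If $\rho_x=0$, then \eqref{stop} gives $V(x)\le C\sqrt{nH}$. If $\rho_x>0$, then \eqref{stop} and \eqref{M} give $\theta(x,\rho_x)\le CH$, so
$$
\int_{B_{\rho_x}(x)}Vf\le CH\rho_x^\mu\le\frac{CH}{\lambda}\int_{B_{\rho_x}(x)}f=C\sqrt{nH}\int_{B_{\rho_x}(x)}f .
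$$
These balls lie in $B_{2R}$. By the Besicovitch covering theorem, a subfamily with bounded overlap covers $\{x\in B_s:\rho_x>0\}$. Summation gives \eqref{cov}.

Step 2. Let $s''=(s+s')/2$. By \eqref{neh},
$$
\phi(s)\le2R^{-\mu}\int_{B_{s''}}Vf+Cq^2A .
$$
Apply \eqref{cov} to the pair $s'',s'$ and use Young's inequality:
$$
\phi(s)\le\tfrac12\phi(s')+Cq^{2k}\big(n\,m(0,2R)^2+A\big).
$$
The standard iteration lemma \cite[Chapter V, Lemma 3.1]{Gi} gives $\phi(R)\le C(n\,m(0,2R)^2+A)$. With \eqref{hol},
\begin{equation}\label{up}
\Psi(0,R)\le C\big(n\,m(0,2R)^2+R^{2\delta}m(0,2R)^{2/p}+\tau(0,R)^2\big).
\end{equation}
Since $\int_1^\infty m(0,r)\frac{dr}r<\infty$, we have $\liminf(\log R)\,m(0,2R)=0$. Also $m(0,R)$ and $\tau(0,R)$ tend to zero. As $\delta=0$ in case (ii), this proves (ii).

Step 3. In case (i), \eqref{up} gives $\Psi(0,R)=O(R^{2\delta})$. Let $\kappa=\mu+2\delta$, which is less than $N-2$, and let $\omega=(R^2+|x|^2)^{-\kappa/2}$. Then $-\Delta\omega\ge c\,\omega/(R^2+|x|^2)$. Use $\omega\chi(\cdot/R')$ in \eqref{neh} and let $R'\to\infty$. The terms with derivatives of $\chi$ tend to zero by \eqref{hol}. Together with \eqref{cov}, used at the radii $2^jR$ with $q=1$, this gives
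$$
\theta(0,R)\le C\sum_{j\ge0}2^{-2\delta j}(2^jR)^{-\mu}\int_{B_{2^jR}}Vf\le C\sum_{j\ge0}2^{-2\delta j}\big(1+\Psi(0,2^{j+1}R)\big)^{1/2}.
$$
So $\Psi(0,R)=O(R^{\e})$ with $0<\e\le2\delta$ implies $\Psi(0,R)=O(R^{\e/2})$. Repeating this proves (i).
\end{proof}

Next we show that the error term in \eqref{M} is negligible at large scales. We use an interpolation argument due to Hedberg \cite{He}.

\begin{lem}\label{L32}
Let $G\subset B_R$ be measurable, and suppose that $\int_{B_\rho(x)}f\le A\rho^d$ for all $x\in G$ and $0<\rho\le R$. Then
$$
\int_Gf\le CA^{\frac{p-2}p}R^\mu\theta(0,2R).
$$
\end{lem}

\begin{proof}
Let $g$ be the Hardy--Littlewood maximal function of $(|\nabla u|+|u|/R)1_{B_{2R}}$. For $x\in G$ and $\rho\le R$,
$$
|u(x)|\le C\rho g(x)+\fint_{B_\rho(x)}|u|\le C\rho g(x)+CA^{1/p}\rho^{-\frac2{p-2}} .
$$
The first inequality with $\rho=R$ also gives $|u(x)|\le CRg(x)$, so the final bound holds for all $\rho>0$. Optimizing in $\rho$ gives $f(x)\le CA^{(p-2)/p}g(x)^2$. We conclude by the maximal theorem in $L^2$.
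\end{proof}

\begin{lem}\label{L33}
If $p>\pd$, then $m(0,R)^2/\Psi(0,4R)\to0$ as $R\to\infty$.
\end{lem}

\begin{proof}
Suppose that, for some $A$ and arbitrarily large $R$,
$$
\Psi(0,4R)\le Am_0^2,\qquad m_0:=m(0,R)>0 .
$$
The constants below may depend on $A$ but not on $R$. By \eqref{basic}, $V\ge cm_0$ in $B_{4R}$ and $\tau(0,R)\le Cm_0$. Since $\int_{B_R}Vf\le CR^\mu m_0^2$, there is a constant $L$ such that
\begin{equation}\label{good}
\int_Gf\ge\tfrac12R^\mu m_0,\qquad G=\{x\in B_R:V(x)\le Lm_0\}.
\end{equation}
Fix $x\in G$. We will prove that
\begin{equation}\label{mor}
\int_{B_\rho(x)}f\le CR^{\mu-d}m_0\,\rho^d\qquad\hbox{for }0<\rho\le R .
\end{equation}
Given this, \eqref{good} and Lemma \ref{L32} yield $1\le Cm_0(R^{\mu-d}m_0)^{(p-2)/p}$. This is false for large $R$, because $d>\mu$ and $m(0,R)\to0$.

Step 1. We first obtain a small power of decay near $x$. We have $\int_0^\infty m(x,s)^2\frac{ds}s\le CV(x)^2$, so \eqref{M} gives $\int_0^R\Psi(x,s)\frac{ds}s\le Cm_0^2$. Hence, given $\e>0$, there is $r_0\in[c_\e R,R/2]$ with $\Psi(x,2r_0)\le\e m_0^2$.

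Let $y\in B_{r_0}(x)$ and $\psi(s)=\Psi(y,s)/m_0^2$. Then $\psi(r_0)\le C\e$. Since $V\ge cm_0$, we also have $m(y,s)\le Cm_0\psi(s)$ for $s\le r_0$. So \eqref{M} gives
$$
\psi(\rho)+\int_\rho^r\psi\frac{ds}s\le C_1\psi(r)+C_1\int_\rho^r\psi^2\frac{ds}s,\qquad0<\rho\le r\le r_0 .
$$
As long as $\psi\le1/(2C_1)$ on $[\rho,r_0]$, this gives $\psi(\rho)\le C_1\psi(r_0)$. Fix $\e$ so small that $C_1\psi(r_0)<1/(2C_1)$. By continuity, $\psi\le1/(2C_1)$ on all of $(0,r_0]$.

Consequently $F(r)=\int_0^r\psi\frac{ds}s$ satisfies $F(r)\le2C_1\psi(r)=2C_1rF'(r)$. Thus $F(r)\le C(r/r_0)^\sigma$ for a constant $\sigma$ with $0<\sigma<\min\{1,d\}$. By \eqref{doub}, $m(y,s)\le Cm_0(s/r_0)^\sigma$ for $s\le r_0$. Since also $\tau(y,r_0)\le Cm_0$, for $y\in B_{r_0}(x)$ and $s\le r_0$ we obtain
\begin{equation}\label{tilde}
\begin{aligned}
W(y,s)&:=\int\frac{f(y')}{|y-y'|^{\mu}}\min\Big\{1,\frac s{|y-y'|}\Big\}dy'\\
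&\le C\int_0^\infty m(y,t)\min\Big\{1,\frac st\Big\}\frac{dt}t\le Cm_0\Big(\frac s{r_0}\Big)^\sigma .
\end{aligned}
\end{equation}

Step 2. Let $r=r_0/5$, $\rho\le r/5$ and $y\in B_\rho(x)$. Let $Z$ be the field of Lemma \ref{L21} with $\kappa=d$, centre $y$ and radius $r$.

If $|x'-x''|\le\frac12\max\{|x'-y|,|x''-y|\}$, then $|Z(x')-Z(x'')|\le C|x'-y|^{-d}|x'-x''|$, and the left side vanishes unless $x'\in B_{4r}(y)$. For the other pairs we estimate $Z(x')$ and $Z(x'')$ separately. This gives
$$
|J_f[Z]|\le C\int_{B_{4r}(y)}\frac{f(x')\,W(x',|x'-y|)}{|x'-y|^{d}}\,dx' .
$$
Since $\delta_d=0$, \eqref{wid} and \eqref{tilde} yield
$$
S_d(y,r)\le CR^{\mu-d}m_0^2+Cm_0r_0^{-\sigma}\int_{B_{r_0}(x)}|x'-y|^{\sigma-d}f(x')\,dx' .
$$
Put $\phi(\rho)=\rho^{-d}\int_{B_\rho(x)}f$, and average over $y\in B_\rho(x)$. By \eqref{avg} and $V\ge cm_0$, the left side becomes at least $cm_0\phi(\rho)$. The average of $|x'-y|^{\sigma-d}$ is at most $C(\rho+|x'-x|)^{\sigma-d}$. Therefore
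$$
\phi(\rho)\le CR^{\mu-d}m_0+C\int_\rho^{2r_0}\Big(\frac s{r_0}\Big)^\sigma\phi(s)\frac{ds}s .
$$
For $r/5\le\rho\le R$ we have directly $\phi(\rho)\le\rho^{\mu-d}V(x)\le CR^{\mu-d}m_0$. Gronwall's inequality now gives \eqref{mor}.
\end{proof}

{\flushleft{\bf Proof of Theorem \ref{T1}.}} Suppose $u\not\equiv0$.

Let $p>\pd$. Given $\e>0$, Lemma \ref{L33} provides $R_0$ such that $m(0,s)^2\le\e\Psi(0,4s)$ for $s\ge R_0$. Put $F(R)=\int_{R_0}^R\Psi(0,s)\frac{ds}s$. By \eqref{M} and \eqref{doub}, for $R\ge R_0$,
$$
F(4R)\le F(R)+C\Psi(0,4R)\le C\Psi(0,4R)+C\e F(4R).
$$
For small $\e$ we get $F(R)\le CRF'(R)$ for $R\ge4R_0$. So $F$ grows at least like a positive power of $R$, which contradicts Lemma \ref{L31}(i).

Let $p=\pd$. By Lemma \ref{L31}(ii),
\begin{equation}\label{liminf}
\liminf_{R\to\infty}\Psi(0,R)=0 .
\end{equation}
The growth assumption is not used again. By \eqref{M} and \eqref{liminf}, $\theta(0,\rho)\le C\int_\rho^\infty m(0,s)^2\frac{ds}s$ for every $\rho$.

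Now $d=\mu$, so Lemma \ref{L32} applies with $A=1$ to $G=B_\rho\cap\{V\le1\}$. On the rest of $B_\rho$ we have $f\le Vf$. Hence
$$
m(0,\rho)\le C\theta(0,2\rho)\le C\tau(0,\rho)\sup_{s\ge\rho}m(0,s).
$$
Take the supremum over $\rho\ge R$, with $R$ so large that $C\tau(0,R)<1$. We find $m(0,\rho)=0$ for all $\rho\ge R$, a contradiction. \hfill$\Box$

\section{Existence}

{\flushleft{\bf Proof of Theorem \ref{T2}.}}
For $0<\e<1$, let $\mathcal C_\e$ be the closed convex set of radial nonincreasing $v\in C(\overline B_1)$ with $\e\le v\le1$. For $v\in\mathcal C_\e$, let $T_0v$ solve
$$
-\Delta T_0v=\big(I_\mu\ast(v^p1_{B_1})\big)v^{p-1}\ \hbox{ in }B_1,\qquad T_0v=0\ \hbox{ on }\partial B_1 .
$$
The function $T_0v$ is radial and nonincreasing, bounded in $C^{1,1/2}(\overline B_1)$, and satisfies $T_0v(0)\ge c_\e>0$. Schauder's theorem, applied to $v\mapsto\e+(1-\e)T_0v/T_0v(0)$, gives $v_\e\in\mathcal C_\e$ and $\lambda_\e>0$ with
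$$
v_\e=\e+\lambda_\e T_0v_\e,\qquad v_\e(0)=1 .
$$

We claim that $\lambda_\e\to\infty$ as $\e\to0$. Otherwise a subsequence converges in $C^1(\overline B_1)$ to a solution of $v=\lambda T_0v$ with $v\ge0$ and $v(0)=1$. The Pohozaev identity in the ball reads
$$
\Big(\frac{N-2}2-\frac{2N-\mu}{2p}\Big)\int_{B_1}|\nabla v|^2+\frac12\int_{\partial B_1}|\nabla v|^2=0,
$$
which is impossible for $p>\ps$.

Put $R=\lambda_\e^{1/(\alpha+2)}$ and $u_\e(x)=v_\e(x/R)$. Then $u_\e(0)=1$ and
$$
-\Delta u_\e=\big(I_\mu\ast(u_\e^p1_{B_R})\big)u_\e^{p-1}\quad\hbox{in }B_R .
$$
For $r\le R/2$, the right side is at least $cr^\alpha u_\e(r)^{2p-1}$ in $B_r$. Integrating the radial equation twice, we find
$$
u_\e(r)\ge u_\e(r)-u_\e(2r)\ge cr^{\alpha+2}u_\e(r)^{2p-1}.
$$
By monotonicity, $u_\e\le C(1+|x|)^{-\beta}$ in all of $B_R$, uniformly in $\e$.

Since $p<\pd$, we have $p\beta>\alpha$, so $I_\mu\ast(1+|x|)^{-p\beta}$ is bounded. By elliptic estimates and dominated convergence, a subsequence of $u_\e$ converges locally uniformly to a radial solution $u\ge0$ of \eqref{eq} with $u(0)=1$ and $u\le C(1+|x|)^{-\beta}$. It is positive by the strong maximum principle. \hfill$\Box$

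\section{Stability}

We return to general $0<\mu<N$ and $p>1$. The two hypotheses in Theorem \ref{T3}(i) have a common consequence.

\begin{lem}\label{L51}
Let $u$ be as in Theorem \ref{T3}(i). For every $\e>0$ there is $R_\e$ such that
\begin{equation}\label{AS}
Q_u(\varphi)\ge-\e\int|\nabla\varphi|^2\qquad\hbox{for all }\varphi\in C^1_c(\R^N\setminus\overline B_{R_\e}).
\end{equation}
\end{lem}

\begin{proof}
If $u$ is stable outside a compact set there is nothing to prove. Suppose \eqref{AS} fails for some $\e$. Then there are $\varphi_i$ with disjoint supports escaping to infinity such that $Q_u(\varphi_i)<-\e\int|\nabla\varphi_i|^2$. Put $g_i=|u|^{p-2}u\varphi_i$, and normalize so that $\int|\nabla\varphi_i|^2+D(g_i)=1$. Since also $Q_u(\varphi_i)\le\int|\nabla\varphi_i|^2-pD(g_i)$, we get $Q_u(\varphi_i)\le-c$ for some $c>0$ independent of $i$.

The form $D$ is a multiple of the inner product of $\dot H^{-\alpha/2}$. The $g_i$ are bounded in this space and tend to zero as distributions, hence weakly. After passing to a subsequence, $p|D(g_i,g_j)|\le c\,2^{-i-j}$ for $i\ne j$, $i,j\ge1$. Then $Q_u$ is negative definite on the span of the $\varphi_i$, so the Morse index is infinite.
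\end{proof}

For $\eta\in C_c^1$ we have $\int|\nabla(u\eta)|^2=\int Vf\eta^2+\int u^2|\nabla\eta|^2$. If $\eta$ is supported outside $\overline B_{R_\e}$, then \eqref{AS} with $\varphi=u\eta$ gives
\begin{equation}\label{st}
(p-1)\int Vf\eta^2+pD(f\eta)\le(1+\e)\int|\nabla(u\eta)|^2 .
\end{equation}

\begin{lem}\label{L52}
Let $u$ be as in Theorem \ref{T3}(i). For large $R$,
\begin{equation}\label{ann}
\int_{B_{2R}\setminus B_R}\big(|\nabla u|^2+R^{-2}u^2+Vf\big)\le CR^{2\gamma}.
\end{equation}
If $p=\pd$, then $\Psi(0,R)\to0$ as $R\to\infty$.
\end{lem}

\begin{proof}
Let $0\le\zeta\le1$ be a smooth cutoff supported in $B_{4R}\setminus B_{R/2}$, with $\zeta=1$ on $B_{2R}\setminus B_R$ and $|\nabla\zeta|\le C/R$. Put $\eta=\zeta^N$ and $X=\int|\nabla(u\eta)|^2$. By Hardy's inequality, the left side of \eqref{ann} is at most $CX$.

Let $p>2$. By \eqref{st} with $\e<p-2$ and H\"older's inequality,
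$$
X+R^{-\mu}\Big(\int f\eta\Big)^2\le C\int u^2|\nabla\eta|^2\le CR^{N-2-\frac{2N}p}\Big(\int f\eta\Big)^{2/p}.
$$
Hence $\int f\eta\le CR^{N-p\beta}$ and $X\le CR^{2\gamma}$. For $p=\pd$ the same inequality gives $X\le CR^\mu m(0,4R)^{2/p}=o(R^\mu)$. Summing over dyadic annuli and using \eqref{hol} and \eqref{basic}, we get $\Psi(0,R)\to0$.

Let $p\le2$ and $\tau=\tau(0,R)$. Taking $\varphi=\zeta$ in \eqref{AS} gives $\tau\fint_{B_{2R}\setminus B_R}|u|^{p-2}\le CR^{-2}$. By Jensen's inequality the average is at least $c(R^{-\alpha}\tau)^{(p-2)/p}$. Hence $\tau\le CR^{\alpha-p\beta}$.

Given $\e$, choose $\e'$ such that $|x-y|\le\e'R\zeta(x)$ implies $\eta(x)\le(1+\e)\eta(y)$. For the other pairs with $\zeta(x)>0$ we have $|x-y|\ge c_\e\zeta(x)(R+|y|)$. Thus
$$
\int Vf\eta^2\le(1+\e)D(f\eta)+C_\e\tau\int f\zeta^{2N-\mu}\le(1+\e)D(f\eta)+C_\e R^{2\gamma}.
$$
Since $2p-1>1$, this and \eqref{st} with small $\e$ give $X\le C\int u^2|\nabla\eta|^2+CR^{2\gamma}$. By the H\"older and Sobolev inequalities,
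$$
\int u^2|\nabla\eta|^2\le CR^{-2}X^{\frac N{N+2}}\Big(\int_{B_{4R}}|u|\Big)^{\frac4{N+2}},\qquad\int_{B_{4R}}|u|\le CR^N(R^{-\alpha}\tau)^{1/p}\le CR^{N-\beta}.
$$
Therefore $X\le CR^{2\gamma}$.
\end{proof}

The sharp threshold comes from the following inequality.

\begin{lem}\label{L53}
Let $0\le s<a$, and let $g\ge0$ be continuous. Then
$$
\iint\Big(\frac{|y|}{|x|}\Big)^s\frac{g(x)g(y)}{|x-y|^\mu}\,dxdy\le\frac{K_0(s)}{K_0(0)}\,D(g).
$$
\end{lem}

\begin{proof}
By approximation we may assume $g\in C_c^\infty(\R^N\setminus\{0\})$. Put $h=e^{(N-a)t}g(e^t\vartheta)$. By \eqref{mult}, applied to $|x|^sg$, the left side equals $\sum_\ell\int\operatorname{Re}K_\ell(s+i\xi)|\hat h_\ell|^2d\xi$. The case $s=0$ of this formula is $D(g)$.

For $|\operatorname{Re}z|<A$ we have $-\log(1-z^2/A^2)=2\int_0^\infty e^{-At}(\cosh zt-1)\frac{dt}t$. So the product formula gives $K_\ell(i\xi)>0$ and
$$
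\log\frac{|K_\ell(s+i\xi)|}{K_\ell(i\xi)}=2\int_0^\infty e^{-(a+\ell)t}\,\frac{1-e^{-\alpha t}}{1-e^{-2t}}\,(\cosh st-1)\cos(\xi t)\,\frac{dt}t .
$$
The right side is largest for $\ell=0$ and $\xi=0$.
\end{proof}

\begin{Prop}\label{P54}
Let $u$ be as in Theorem \ref{T3}(i). Suppose that either $p\le\ps$, or $\ps<p<\pd$ and $\Lambda(\gamma)>1$. Then $u\in D^{1,2}(\R^N)$ and $p=\ps$.
\end{Prop}

\begin{proof}
Since $\Lambda$ is continuous and $\Lambda(0)=2p-1>1$, we can choose $s$ with $\max\{\gamma,0\}<s<\min\{a,\nu\}$ and $\Lambda(s)>1$. Fix $\e<\Lambda(s)-1$. For $L\ge1$ put
$$
\eta=(1+|x|^2/L^2)^{-s/2},\qquad X=\int|\nabla(u\eta)|^2 .
$$
By \eqref{ann} and $s>\gamma$, we have $u\eta\in D^{1,2}(\R^N)$. Since $|\nabla\eta|\le s\eta/|x|$, Hardy's inequality gives
$$
\int Vf\eta^2=X-\int u^2|\nabla\eta|^2\ge\Big(1-\frac{s^2}{\nu^2}\Big)X .
$$
The same bound on $\nabla\eta$ implies
$$
\frac{\eta(x)}{\eta(y)}+\frac{\eta(y)}{\eta(x)}\le\Big(\frac{|x|}{|y|}\Big)^s+\Big(\frac{|y|}{|x|}\Big)^s .
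$$
Symmetrizing the double integral $\int Vf\eta^2$ and applying Lemma \ref{L53} to $g=f\eta$, we get
$$
\int Vf\eta^2\le\frac{K_0(s)}{K_0(0)}D(f\eta).
$$

Now use $\eta\,(1-\chi(\frac{\cdot}{2R_\e}))\,\chi(\frac{\cdot}{R'})$ in \eqref{st} and let $R'\to\infty$. Removing the inner cutoff changes each term by an amount bounded independently of $L$. For $D(f\eta)$ the change is at most $2\int_{B_{4R_\e}}Vf$. Thus
$$
\Lambda(s)X\le(p-1)\int Vf\eta^2+pD(f\eta)\le(1+\e)X+C,
$$
with $C$ independent of $L$. So $X$ stays bounded as $L\to\infty$. By Fatou's lemma, $|\nabla u|^2$, $u^2/|x|^2$ and $Vf$ are integrable.

Take $\omega=\chi(x/R)$ in \eqref{neh} and $Z=x\chi(x/R)$ in \eqref{poh}, and let $R\to\infty$. Dominated convergence gives
$$
\int|\nabla u|^2=\int Vf,\qquad\frac{N-2}2\int|\nabla u|^2=\frac{2N-\mu}{2p}\int Vf .
$$
Since $u\not\equiv0$, we conclude that $p=\ps$.
\end{proof}

It remains to construct stable solutions. In the variable $\log|x|$ they are monotone fronts, and we obtain them by a monotone iteration of the kind used for monostable recursions by Weinberger \cite{We}.

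\begin{Prop}\label{P55}
If $\ps<p<\pd$ and $\Lambda(\gamma)\le1$, then \eqref{eq} has a bounded, positive, radial, stable solution.
\end{Prop}

\begin{proof}
Let $Tv=(-\Delta)^{-1}[(I_\mu\ast v^p)v^{p-1}]$, where $(-\Delta)^{-1}$ is the Newton potential. We have $0<\gamma<\min\{a,\nu\}$. By Proposition \ref{mellin}, the function $U=A|x|^{-\beta}$ with $A^{2p-2}K_0(\gamma)=\nu^2-\gamma^2$ satisfies $TU=U$.

For $v=Uw(\log|x|)$ we have $Tv=U\,(\mathcal Tw)(\log|x|)$, where
$$
\mathcal Tw=k_1\ast\big[(k_2\ast w^p)\,w^{p-1}\big],\qquad k_1(t)=\frac{\nu^2-\gamma^2}{2\nu}e^{-\gamma t-\nu|t|}.
$$
Here $k_2$ is a positive probability density on $\R$ with $\int k_2e^{\sigma t}dt=K_0(\gamma-\sigma)/K_0(\gamma)$ for $|\gamma-\sigma|<a$. The map $\mathcal T$ preserves order, commutes with translations, and sends a constant $c$ to $c^{2p-1}$. It maps functions with values in $[0,1]$ to uniformly Lipschitz functions.

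Put $\mathcal Ah=k_1\ast(p\,k_2\ast h+(p-1)h)$. Jensen's inequality and the moment formula give
\begin{equation}\label{jen}
\mathcal T(e^{-h})\ge e^{-\mathcal Ah},\qquad\mathcal A(e^{-\gamma t})=\Lambda(\gamma)e^{-\gamma t}\le e^{-\gamma t}.
\end{equation}

Step 1. We construct a front. For $0<\lambda<1$, start from $\lambda1_{[0,\infty)}$ and iterate the map that replaces $w$ by $\mathcal Tw$ on $t<0$ and keeps the value $\lambda$ on $t\ge0$. The iterates increase to a function $w_\lambda\le\lambda$, which is nondecreasing in $t$ and in $\lambda$, and which satisfies $w_\lambda=\mathcal Tw_\lambda$ for $t<0$. Its limit at $-\infty$ solves $c=c^{2p-1}$, so that limit is zero.

Let $w_1=\lim_{\lambda\to1}w_\lambda$ and $h=-\log w_1\ge0$. Then $h=0$ for $t\ge0$, and $h\le\mathcal Ah$ for $t<0$ by \eqref{jen}. Since $T(U1_{\{|x|\ge1\}})\ge c$ in $B_1$, we have $w_1\ge ce^{\beta t}$ for $t<0$. So $e^{\gamma t}h(t)\to0$ as $t\to-\infty$.

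Suppose $S=\sup e^{\gamma t}h>0$. The supremum is attained at some $t_0\le0$, as a limit from the left if $t_0=0$. The kernel of $\mathcal A$ is positive and $h$ vanishes for $t>0$, so
$$
Se^{-\gamma t_0}\le\mathcal Ah(t_0)<S\,\mathcal A(e^{-\gamma t})(t_0)\le Se^{-\gamma t_0},
$$
which is absurd. Hence $w_1\equiv1$.

For $\lambda$ near $1$ there are therefore points $t_\lambda\to-\infty$ with $w_\lambda(t_\lambda)=\frac12$. A subsequence of $w_\lambda(\cdot+t_\lambda)$ converges locally uniformly to a nondecreasing function $w$ with $0\le w\le1$, $w=\mathcal Tw$ and $w(0)=\frac12$. As before, $w(-\infty)=0$.

Step 2. We show that $u=Uw(\log|x|)$ is bounded. The kernels have exponential tails and $w$ is monotone, so $w(t)\le w(t+2L)^{2p-1}+Ce^{-cL}$ for all $L>0$. With $\vartheta=1/(2p-1)$ this gives, for a new $c$,
$$
w(t)\le w(\vartheta t)^{2p-1}+Ce^{ct},\qquad t<0 .
$$
Let $c_0^{2p-2}=\frac12$. Choose $t_1<0$ with $w(t_1)\le c_0/2$ and $Ce^{ct_1/2}\le c_0/2$. Then choose $0<\sigma<\min\{c/2,\beta\}$ such that $w\le c_0e^{\sigma t}$ on $[t_1/\vartheta,t_1]$. By induction this bound holds for all $t\le t_1$. So $u\le C|x|^{-\beta'}$ in $B_1$ for some $0<\beta'<\beta$.

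Insert such a bound in $u=Tu$, using $u\le U$ outside $B_1$. The exponent $\beta'$ can then be replaced by any nonnegative number greater than
$$
(p\beta'-\alpha)_++(p-1)\beta'-2=\beta'-\min\big\{(2p-2)(\beta-\beta'),\,2-(p-2)\beta'\big\}.
$$
Since $2-(p-2)\beta=p\beta-\alpha>0$, each step lowers the exponent by at least a fixed amount. After finitely many steps we find that $u$ is bounded. Thus $u$ is a smooth positive radial solution of \eqref{eq}.

Step 3. We prove stability. The function $u$ is radial and superharmonic, hence nonincreasing, and $w$ is nondecreasing. So $z=\beta u+x\cdot\nabla u$ satisfies $0\le z\le\beta u$ and $z(0)>0$. Differentiate the equation for $\lambda^\beta u(\lambda\,\cdot)$ at $\lambda=1$, which is allowed since these functions lie below $U$:
$$
-\Delta z=(p-1)Vu^{p-2}z+p\,u^{p-1}I_\mu\ast(u^{p-1}z).
$$
In particular $z>0$. For $\varphi\in C^1_c$ we have $\int|\nabla\varphi|^2\ge\int(-\Delta z)\varphi^2/z$. Symmetrize the double integral and use
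$$
\frac{z(y)}{z(x)}\varphi(x)^2+\frac{z(x)}{z(y)}\varphi(y)^2\ge2\varphi(x)\varphi(y).
$$
This gives $Q_u(\varphi)\ge0$.
\end{proof}

{\flushleft{\bf Proof of Theorem \ref{T3}.}} Proposition \ref{P55} shows that (iii) implies (ii), and (ii) clearly implies (i). Let $u$ be as in (i). Theorem \ref{T1} excludes $p>\pd$. If $p=\pd$, Lemma \ref{L52} gives \eqref{liminf}, and the end of the proof of Theorem \ref{T1} excludes this case too. For $p<\pd$, Proposition \ref{P54} gives (iii) when $p\ne\ps$, and $u\in D^{1,2}(\R^N)$ when $p=\ps$. \hfill$\Box$

\end{document}
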